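\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bU}{\overline{U}}

\begin{document}
\title{Secret Sharing for Uniform Access Structures:\\
A Constant Information Ratio for Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $(N,T)$ uniform access structure, a secret stored on $N$ servers must be recoverable from any $T+1$ servers and hidden from any $T-1$ servers. An arbitrary list says which sets of exactly $T$ servers recover it, and the other sets of that size must learn nothing. Applebaum and Arkis asked how small the information ratio, i.e., the share size per bit of a long secret, can be made. The best upper bound that we know of is $O(T^2)$. We show that the ratio $3$ is achievable for every $N$, every $T$ and every list. Since $3/2$ is necessary for some list whenever $2\leq T\leq N-2$, the worst-case ratio is a constant, determined to within a factor of $2$. The scheme combines an MDS code with subspaces whose overlaps are prescribed, two ingredients that also appear in the work of Sun and Jafar on private information retrieval. The same subspaces lead to an exact result for two-party conditional disclosure of a long secret held by one party. Every predicate admits a linear scheme in which that party sends $\alpha$ bits and the other sends $\beta$ bits per secret bit, up to an arbitrarily small excess, if and only if $\alpha>1$ and $\alpha(\alpha-1)(\beta-1)\geq 1$.
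\end{abstract}

\section{Introduction}
Secret sharing is the problem of storing a secret on $N$ servers so that designated sets of servers can recover it, while all other sets learn nothing about it. The designated sets are called authorized, and they form the access structure. The information ratio of a scheme is the size of the largest share divided by the size of the secret. If the authorized sets are those of size at least $T$, then an MDS code achieves the best possible ratio, $1$ \cite{Shamir,Blakley}. For general access structures the known schemes have ratio exponential in $N$, e.g., $1.5^{N+o(N)}$ in \cite{AN}, whereas the classical lower bound is $\Omega(N/\log N)$ \cite{Csirmaz}.

This paper is about the access structures that differ from a threshold on a single layer. In an $(N,T)$ \emph{uniform} access structure, also called a slice, sets of more than $T$ servers are authorized, sets of fewer than $T$ servers are not, and the sets of size $T$ are classified arbitrarily. There are $2^{\binom{N}{T}}$ such structures. They are the building block with which Liu and Vaikuntanathan first brought the share size of general access structures below $2^{(1-\Omega(1))N}$ \cite{LV}. Let $\rho(N,T)$ denote the information ratio needed by the worst $(N,T)$ uniform access structure, when the secret may be arbitrarily long.

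For $T=2$, the amortization technique of Applebaum, Arkis, Raykov and Vasudevan \cite{AARV} gave a bound that is polylogarithmic in $N$. Applebaum and Arkis \cite{AA} then posed the general problem.

\medskip
\noindent{\sc Question \cite{AA}:} How small is $\rho(N,T)$?
\medskip

\noindent They removed the dependence on $N$ by proving
\begin{eqnarray}
\rho(N,T)&\leq& 2^{O(T)}.
\end{eqnarray}
Applebaum, Beimel, Farr\`as, Nir and Peter \cite{ABFNP} improved this to
\begin{eqnarray}
\rho(N,T)&\leq& O(T^2), \label{eq:prior}
\end{eqnarray}
which to our knowledge is the best general bound so far. For the middle layer, $T=\lfloor N/2\rfloor$, it is quadratic in the number of servers. The known lower bounds are constants. Thus it has remained open whether the ratio must grow with $T$.

These upper bounds are obtained by reduction to \emph{conditional disclosure of secrets} (CDS) \cite{GIKM}. In CDS, parties with common randomness each send one message to a receiver, who must learn the secret if their inputs satisfy a predicate, and nothing otherwise. It is shown in \cite{AA} that for long secrets, $4$ bits per party per secret bit suffice for every predicate. The dependence on $T$ arises in the reduction, because a party in CDS has a fixed role, while a server does not know which coalition it will join. The optimal cost of CDS is also unknown, even for two parties. Li and Sun \cite{LiSun} studied it for individual predicates in terms of overlaps between the spaces of randomness used by the parties.

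\subsubsection*{Summary of Contribution}
Our main result is that the ratio does not grow with $T$. We prove
\begin{eqnarray}
3/2~\leq~\rho(N,T)~\leq~3,&& 2\leq T\leq N-2.
\end{eqnarray}
The upper bound holds for all $T$, with perfect recovery and perfect secrecy. The lower bound is a direct extension of a bound of Capocelli et al.\ \cite{CDGV}. The exact constant remains open. As in \cite{AA,ABFNP}, the secret is very long.

The approach shares its focus on subspace overlaps with the scheme by which Sun and Jafar \cite{SJ} disproved a conjecture on private information retrieval from MDS coded, colluding servers. They design subspaces with prescribed overlaps. Through the redundancy of the MDS code, the overlaps determine how many independent symbols the servers produce together, yet a small set of servers cannot see which pattern was chosen. Their converse for linear schemes also works by counting overlaps. We use a Reed--Solomon code with one more dimension than $T$ servers can resolve. Whether the unresolved dimension hides the secret is decided by the overlap of two subspaces, and we prescribe this overlap separately for each set of $T$ servers.

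The way we prescribe overlaps also settles the worst-case cost of linear two-party CDS when one party holds the secret. If that party sends $\alpha$ bits and the other party sends $\beta$ bits per secret bit, then the optimal tradeoff is the curve
\begin{eqnarray}
\alpha(\alpha-1)(\beta-1)&=&1, \qquad \alpha>1.
\end{eqnarray}
In particular, the least cost per party is $1.754\ldots$ and the least total cost is $3.484\ldots$. The converse covers all scalar and vector linear schemes. For non-linear schemes we show only that the total cost is at least $3$.

Several ingredients have precedents. Polynomial secret sharing with evaluation points in a ring is due to Desmedt and Frankel \cite{DF}. The fact that $T$ evaluations tie the two end coefficients of a degree $T$ polynomial together, through the product of the evaluation points, underlies twisted Reed--Solomon codes \cite{BPR}. A long table that each party rearranges according to its input is used in the CDS scheme of \cite{AA}. The chain of subspaces in our converse is a discretized Harder--Narasimhan filtration \cite{HN}.

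{\it Notation:} We write $[a:b]$ for the set of integers from $a$ to $b$, $\Z_q$ for the integers modulo $q$, and $\langle v_1,\ldots,v_k\rangle$ for a linear span. The tuple $(W_n)_{n\in\cT}$ is abbreviated as $W_\cT$. All vector spaces are finite dimensional over a finite field $\F$.

\section{Problem Statement}
\subsection{Uniform Access Structures}
Fix $1\leq T\leq N$ and a list $\mathcal{L}$ of subsets of $[1:N]$, each of size $T$. A set $\cT\subset[1:N]$ is authorized if $|\cT|>T$ or $\cT\in\mathcal{L}$. Otherwise it is unauthorized. The secret $W$ is uniformly distributed, with $H(W)=L>0$. A scheme maps $W$ and independent randomness to shares $W_1,\ldots,W_N$, where Server $n$ stores $W_n$. We require
\begin{eqnarray}
\mbox{[Correctness]}&& H(W|W_\cT)=0 \quad\mbox{for every authorized }\cT, \label{eq:corr}\\
\mbox{[Secrecy]}&& I(W;W_\cT)=0 \quad\mbox{for every unauthorized }\cT. \label{eq:sec}
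\end{eqnarray}
The information ratio of the scheme is the largest share length divided by $L$. We take the infimum of this ratio over all schemes and all $L$, and define $\rho(N,T)$ as the maximum of the result over all lists $\mathcal{L}$. A scheme is linear if the secret and the randomness are uniform vectors over a finite field and the shares are linear functions of them. Such schemes are also called multi-linear.

\subsection{Conditional Disclosure of Secrets}
Let $f:\cX\times\cY\rightarrow\{0,1\}$ be a predicate on finite sets. Alice has an input $x\in\cX$ and a uniform secret $W\in\F^L$. Bob has an input $y\in\cY$. They share a uniform random vector $\mathcal{F}$, which is independent of $W$ and unknown to the receiver. Alice sends $A_x$, a function of $(W,\mathcal{F})$. Bob sends $B_y$, a function of $\mathcal{F}$. The receiver knows $x$ and $y$. We require
\begin{eqnarray}
\mbox{[Correctness]}&& H(W|A_x,B_y)=0\quad\mbox{if }f(x,y)=1,\\
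\mbox{[Secrecy]}&& I(W;A_x,B_y)=0\quad\mbox{if }f(x,y)=0.
\end{eqnarray}
The scheme has cost $(\alpha,\beta)$ if every $A_x$ has at most $\alpha L$ symbols and every $B_y$ has at most $\beta L$ symbols. It is linear if all $A_x$ and $B_y$ are linear functions. The linear cost region $\mathcal{C}_{\rm lin}$ is the closure of the set of pairs $(\alpha,\beta)$ such that \emph{every} predicate has a linear scheme of cost $(\alpha,\beta)$, for some $L$ and some $\F$.

\section{A Constant Ratio for Every Threshold}\label{sec:main}
The following theorem removes the dependence on $T$ from (\ref{eq:prior}).

\begin{theorem}\label{thm:main}
For all $1\leq T\leq N$, every $(N,T)$ uniform access structure has a linear secret sharing scheme with information ratio $3$.
\end{theorem}

{\it Proof:} We first construct the subspaces, then the code, and then verify correctness and secrecy.

\subsection{Subspaces with Prescribed Overlaps}\label{sec:overlap}
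We start from a small object that displays the two kinds of overlap that we need. Let $1\leq p<q$ be integers. A $(p,q)$ \emph{seed} consists of vector spaces $U\subsetneq\bU\subset E$ and two direct sum decompositions
\begin{eqnarray}
E~=~\bigoplus_{j\in\Z_q}E^0_j~=~\bigoplus_{j\in\Z_q}E^1_j
\end{eqnarray}
with the following property. For every $\cJ\subset\Z_q$ of size $p$, the spaces $E^i_\cJ=\bigoplus_{j\in\cJ}E^i_j$ satisfy
\begin{eqnarray}
\bU\cap E^0_\cJ\subset U,&& (\bU\cap E^1_\cJ)+U=\bU. \label{eq:seed}
\end{eqnarray}

Theorem \ref{thm:main} needs only one seed, with $(p,q)=(1,2)$. Over any field, let $E=\F^3$ have basis $e_1,e_2,e_3$, and let $U=\langle e_1\rangle$ and $\bU=\langle e_1,e_2\rangle$. The decompositions are
\begin{eqnarray}
\begin{array}{c|c|c|c|c|}
&E^i_0&E^i_1&\bU\cap E^i_0&\bU\cap E^i_1\\ \hline
i=0&\langle e_1,e_3\rangle&\langle e_2+e_3\rangle&\langle e_1\rangle&0\\ \hline
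i=1&\langle e_2,e_3\rangle&\langle e_1+e_2\rangle&\langle e_2\rangle&\langle e_1+e_2\rangle\\ \hline
\end{array}\label{eq:small}
\end{eqnarray}
The last two columns verify (\ref{eq:seed}).

The next lemma arranges the two kinds of overlap in an arbitrary pattern, without changing the relative dimensions.

\begin{lemma}\label{lem:overlap}
Fix a $(p,q)$ seed and a function $f:\cX\times\cY\rightarrow\{0,1\}$ on nonempty finite sets. Let $m=q(\dim E)^{|\cX|-1}$. There is a vector space $R$ with subspaces $U_x\subset\bU_x$, $x\in\cX$, and $V_y$, $y\in\cY$, such that
\begin{eqnarray*}
\dim R=m\dim E,\quad \dim \bU_x=m\dim\bU,\quad \dim U_x=m\dim U,\quad \dim V_y=\frac{p}{q}\dim R,
\end{eqnarray*}
and the following two properties hold.
\begin{enumerate}
\item[{\it P0.}] If $f(x,y)=0$, then $\bU_x\cap V_y\subset U_x$.
\item[{\it P1.}] If $f(x,y)=1$, then $(\bU_x\cap V_y)+U_x=\bU_x$.
\end{enumerate}
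\end{lemma}

{\it Proof:} Take one copy of $E$ for each $x\in\cX$, and set
\begin{eqnarray}
R&=&\F^q\otimes\bigotimes_{x\in\cX}E.
\end{eqnarray}
Let $\bU_x$ be obtained by replacing the factor with index $x$ by $\bU$. Define $U_x$ in the same way from $U$.

Now fix $y$. Decompose $\F^q$ into its coordinate lines, labeled by $\Z_q$. Decompose the factor with index $x$ into the spaces $E_j^{f(x,y)}$, labeled by $j\in\Z_q$. Then $R$ is the direct sum of all tensor products of one summand from each factor. Label each product by the sum of the labels of its factors, modulo $q$. Let $V_y$ be the sum of the products whose label lies in $\cJ=\{0,\ldots,p-1\}$. Whichever summands are chosen in the copies of $E$, exactly $p$ of the $q$ coordinate lines give a label in $\cJ$. Hence $\dim V_y=(p/q)\dim R$.

Next fix $x$ as well, and write $R=E\otimes R'$, where $E$ is the factor with index $x$. The labels of the remaining factors give a decomposition $R'=\bigoplus_{t\in\Z_q}R'_t$, and
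\begin{eqnarray}
V_y=\bigoplus_{t}E^{f(x,y)}_{\cJ-t}\otimes R'_t,\qquad \bU_x=\bigoplus_t\bU\otimes R'_t,\qquad U_x=\bigoplus_t U\otimes R'_t.
\end{eqnarray}
All three spaces split along $R=\bigoplus_tE\otimes R'_t$, so
\begin{eqnarray}
\bU_x\cap V_y&=&\bigoplus_t\left(\bU\cap E^{f(x,y)}_{\cJ-t}\right)\otimes R'_t.
\end{eqnarray}
Each set $\cJ-t$ has size $p$. Applying (\ref{eq:seed}) to each summand gives {\it P0} and {\it P1}.\hfill\QED

\subsection{Storage Code}
Let $\F$ be a field of characteristic $2$ with more than $N$ elements, and let $\lambda_1,\ldots,\lambda_N\in\F$ be distinct and nonzero. Let $\cG=\Z_2^N$, with unit vectors $a_1,\ldots,a_N$. For $\cT\subset[1:N]$ put
\begin{eqnarray}
a_\cT=\sum_{n\in\cT}a_n,&&\lambda_\cT=\prod_{n\in\cT}\lambda_n.
\end{eqnarray}
Distinct sets of size $T$ have distinct sums $a_\cT$. Define $f:\cG\times\cG\rightarrow\{0,1\}$ by
\begin{eqnarray}
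f(g,g')=1&\Longleftrightarrow& g'=g+a_\cT\mbox{ for some \emph{unauthorized} set $\cT$ of size $T$}. \label{eq:f}
\end{eqnarray}
Apply Lemma \ref{lem:overlap} to this $f$ and the seed (\ref{eq:small}). We obtain a space $R$ and subspaces $U_g\subset\bU_g$ and $V_g$, $g\in\cG$, with
\begin{eqnarray}
\dim R=3m,&&\dim(\bU_g/U_g)=m. \label{eq:dims}
\end{eqnarray}

Let $M$ be the space of all functions $c:\cG\rightarrow R$. We think of $c$ as a table with one entry for each $g\in\cG$. Server $n$ is assigned the linear operator $\sigma_n$ on $M$ that shifts and scales the table,
\begin{eqnarray}
(\sigma_nc)(g)&=&\lambda_n\,c(g+a_n).
\end{eqnarray}
These operators commute, and $\sigma_n^2=\lambda_n^2I$. In characteristic $2$ it follows that
\begin{eqnarray}
(\sigma_n-\sigma_{n'})^2&=&(\lambda_n-\lambda_{n'})^2I,
\end{eqnarray}
so $\sigma_n-\sigma_{n'}$ is invertible for $n\neq n'$. We can therefore use the $\sigma_n$ as the evaluation points of a Reed--Solomon code. For a polynomial
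\begin{eqnarray}
P(z)&=&c_0+c_1z+\cdots+c_Tz^T,\qquad c_0,\ldots,c_T\in M, \label{eq:poly}
\end{eqnarray}
define $P(\sigma_n)=\sum_{j=0}^T\sigma_n^jc_j\in M$.

\subsection{Construction of Shares}
Call the polynomial (\ref{eq:poly}) \emph{admissible} if its two end coefficients satisfy
\begin{eqnarray}
c_0(g)\in\bU_g,\qquad c_T(g)\in V_g,\qquad\forall g\in\cG. \label{eq:adm}
\end{eqnarray}
The other coefficients are unrestricted. The admissible polynomials form a vector space. The secret carried by an admissible $P$ is
\begin{eqnarray}
s(P)&=&\big(c_0(g)+U_g\big)_{g\in\cG}~\in~\bigoplus_{g\in\cG}\bU_g/U_g.
\end{eqnarray}
The map $s$ is linear and onto. Given a secret $W\in\bigoplus_g\bU_g/U_g$, we choose $P$ uniformly among the admissible polynomials with $s(P)=W$, and store
\begin{eqnarray}
\mbox{Server $n$}:&& W_n=P(\sigma_n).
\end{eqnarray}

Informally, $T$ servers determine $P$ up to one unknown table $c$. This table enters $c_T$ as it is, and enters $c_0$ shifted by $a_\cT$. The shifts commute, so no server needs to know its position in the coalition. By (\ref{eq:adm}), the unknown entries are confined to the overlaps $\bU_g\cap V_{g+a_\cT}$, which we have prescribed. The next lemma makes this precise. For $\cT\subset[1:N]$, let $D_\cT(z)=\prod_{n\in\cT}(z-\sigma_n)$.

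\begin{lemma}\label{lem:kernel}
A polynomial $P$ with coefficients in $M$ satisfies $P(\sigma_n)=0$ for all $n\in\cT$ if and only if $P(z)=D_\cT(z)Q(z)$ for a polynomial $Q$ with coefficients in $M$. In that case, if $P\neq0$, then $\deg P=|\cT|+\deg Q$. For $c\in M$, the polynomial $D_\cT(z)c$ has coefficient $c$ at $z^{|\cT|}$, and its constant coefficient is the table
\begin{eqnarray}
g&\mapsto&\lambda_\cT\,c(g+a_\cT). \label{eq:const}
\end{eqnarray}
\end{lemma}

{\it Proof:} Since the operators commute, the value of $D_\cT(z)Q(z)$ at $\sigma_n$ is $D_\cT(\sigma_n)Q(\sigma_n)$, which is zero for $n\in\cT$. Conversely, suppose that $P$ vanishes at these points, and pick $n\in\cT$. The identity $z^j-\sigma_n^j=(z-\sigma_n)\sum_{i<j}z^i\sigma_n^{j-1-i}$ gives $P(z)=(z-\sigma_n)P'(z)$ for some polynomial $P'$. For every other $n'\in\cT$ we have $(\sigma_{n'}-\sigma_n)P'(\sigma_{n'})=0$, so $P'(\sigma_{n'})=0$. Induction on $|\cT|$ gives the factorization. The remaining claims hold because $D_\cT$ is monic and, in characteristic $2$, has constant coefficient $\prod_{n\in\cT}\sigma_n$.\hfill\QED

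\subsection{The Scheme is Correct}
Let $\cT$ be authorized. By linearity, it is enough to show that $s(P)=0$ for every admissible $P$ that vanishes at all $\sigma_n$, $n\in\cT$.

If $|\cT|>T$, then $P=0$ by Lemma \ref{lem:kernel}. If $|\cT|=T$, then $P=D_\cT(z)c$ for some $c\in M$, and $c_T=c$. From (\ref{eq:adm}) and (\ref{eq:const}),
\begin{eqnarray}
c_0(g)~=~\lambda_\cT\,c_T(g+a_\cT)~\in~\bU_g\cap V_{g+a_\cT},\qquad\forall g\in\cG.
\end{eqnarray}
No other set of size $T$ has the sum $a_\cT$, so $f(g,g+a_\cT)=0$ by (\ref{eq:f}). Property {\it P0} gives $c_0(g)\in U_g$ for every $g$. Hence $s(P)=0$.

\subsection{The Scheme is Secret}
Let $\cT$ be unauthorized, and let $w=(w_g)_{g\in\cG}$ be any value of the secret. We will find an admissible $P_w$ with $s(P_w)=w$ that vanishes at all $\sigma_n$, $n\in\cT$. Adding $P_w$ is then a bijection from the admissible polynomials with secret $0$ to those with secret $w$, and it leaves the shares of $\cT$ unchanged. So the distribution of $W_\cT$ does not depend on the secret.

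For each $g$, choose a representative $u_g\in\bU_g$ of the class $w_g$. If $|\cT|=T$, then $f(g,g+a_\cT)=1$, and by {\it P1} we may and do choose $u_g\in\bU_g\cap V_{g+a_\cT}$. Define $c\in M$ by
\begin{eqnarray}
c(g+a_\cT)&=&\lambda_\cT^{-1}u_g,\qquad\forall g\in\cG,
\end{eqnarray}
and let $P_w=D_\cT(z)c$. By Lemma \ref{lem:kernel}, $P_w$ vanishes at the required points and has $c_0(g)=u_g$. If $|\cT|<T$, its coefficient $c_T$ is zero. If $|\cT|=T$, then $c_T=c$, and $c(g+a_\cT)\in V_{g+a_\cT}$ for every $g$. In both cases $P_w$ is admissible and $s(P_w)=w$.

\subsection{Ratio Achieved is $3$}
By (\ref{eq:dims}), the secret has $m|\cG|$ symbols and each share has $\dim M=3m|\cG|$ symbols. This completes the proof of Theorem \ref{thm:main}.\hfill\QED

\bigskip
We record two observations on the scheme.
\begin{enumerate}
\item The secret has $2|\cG|3^{|\cG|-1}$ symbols. The proof uses only that $\cG$ is a vector space over $\Z_2$ and that the sums $a_\cT$ with $|\cT|=T$ are distinct. For small $T$, choose $|\F|\leq 2N$, $\cG=\F^T$ and $a_n=(\lambda_n,\lambda_n^3,\ldots,\lambda_n^{2T-1})$. Any $2T$ of these vectors are linearly independent over $\Z_2$ by the BCH bound, so the sums are distinct. Thus we can take $|\cG|\leq\min\{2^N,(2N)^T\}$.
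\item Consider CDS among $T$ parties who all know the secret. Introduce one server for each pair of a party and an input of that party. List the sets that contain one server of each party and whose inputs satisfy the predicate. The parties generate the shares from their common randomness, and each sends the share of its own input. Hence every predicate has a multi-party CDS scheme with $3$ bits per party per secret bit, compared with $4$ in \cite{AA}.
\end{enumerate}

\section{Optimality of Ratio $3$ within a Factor of $2$}
No scheme, linear or not, can improve Theorem \ref{thm:main} by more than a factor of $2$ for all lists. The argument is that of Capocelli et al.\ \cite{CDGV} for four servers, with the shares of $T-2$ further servers held fixed. We include it for completeness.

\begin{theorem}\label{thm:lower}
If $2\leq T\leq N-2$, then $3/2\leq\rho(N,T)\leq3$.
\end{theorem}

{\it Proof:} Only the lower bound remains. Choose four servers $a,b,c,d$ and a set $\mathcal{S}$ of $T-2$ other servers. Let $\mathcal{L}=\{\mathcal{S}\cup\{a,b\},\mathcal{S}\cup\{b,c\}\}$. For $\mathcal{A}\subset\{a,b,c,d\}$ write $h(\mathcal{A})=H(W_\mathcal{A}|W_\mathcal{S})$. By (\ref{eq:corr}) and (\ref{eq:sec}), $H(W,W_\mathcal{A}|W_\mathcal{S})$ equals $h(\mathcal{A})$ if $\mathcal{S}\cup\mathcal{A}$ is authorized, and equals $h(\mathcal{A})+L$ otherwise. Submodularity and monotonicity of $H(W,W_\mathcal{A}|W_\mathcal{S})$ therefore give
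\begin{eqnarray*}
h(ab)+h(bc)\geq h(abc)+h(b)+L,\qquad h(abc)\geq h(ac)+L,\qquad h(acd)\geq h(ad)+L.
\end{eqnarray*}
Combining these with the submodularity of $h$,
\begin{eqnarray}
h(b)+h(c)&\geq&\big(h(ab)-h(a)\big)+\big(h(bc)-h(b)\big)\\
&\geq&h(abc)-h(a)+L\\
&\geq&h(ac)-h(a)+2L\\
&\geq&h(acd)-h(ad)+2L~\geq~3L.
\end{eqnarray}
So one of the shares $W_b,W_c$ has entropy at least $3L/2$.\hfill\QED

\section{The Linear Cost Region of Two-Party CDS}\label{sec:cds}
Lemma \ref{lem:overlap} applies directly to CDS. There, with a suitable family of seeds, it turns out to be exactly optimal among linear schemes.

\begin{theorem}\label{thm:cds}
The linear cost region of two-party CDS is
\begin{eqnarray}
\mathcal{C}_{\rm lin}&=&\left\{(\alpha,\beta):~\alpha>1,~~\beta\geq1+\frac{1}{\alpha(\alpha-1)}\right\}. \label{eq:region}
\end{eqnarray}
The converse holds already for the greater-than predicates.
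\end{theorem}

We describe the scheme here. The seeds that reach the whole boundary are constructed in Section \ref{sec:ach}, and the converse is proved in Section \ref{sec:conv}.

\subsection{From a Seed to a Scheme}\label{sec:scheme}
Given a $(p,q)$ seed and a predicate $f$, take the subspaces of Lemma \ref{lem:overlap}. Let $L=m\dim(\bU/U)$. For each $x$, fix a linear map $\phi_x$ from $\bU_x$ onto $\F^L$ with kernel $U_x$. We view the secret $W$ as a linear functional on $\F^L$, and let $\mathcal{F}$ be a uniform linear functional on $R$. The messages are
\begin{eqnarray}
A_x=\mathcal{F}|_{\bU_x}+W\circ\phi_x,&&B_y=\mathcal{F}|_{V_y}.
\end{eqnarray}

{\it Correctness:} Let $f(x,y)=1$. On $\bU_x\cap V_y$ the receiver can compute $A_x-B_y=W\circ\phi_x$. By {\it P1}, $\phi_x$ maps this subspace onto $\F^L$, so $W$ is recovered.

{\it Secrecy:} Let $f(x,y)=0$, and fix a value $w$ of the secret. By {\it P0}, $w\circ\phi_x$ vanishes on $\bU_x\cap V_y$. Hence some functional $r_w$ on $R$ agrees with $w\circ\phi_x$ on $\bU_x$ and vanishes on $V_y$. The messages for secret $w$ and randomness $\mathcal{F}$ equal those for secret $0$ and randomness $\mathcal{F}+r_w$. Since $\mathcal{F}+r_w$ is uniform, their distribution does not depend on $w$.

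{\it Cost:} The messages have $\dim\bU_x$ and $\dim V_y$ symbols, so
\begin{eqnarray}
\alpha=\frac{\dim\bU}{\dim(\bU/U)},&&\beta=\frac{p}{q}\cdot\frac{\dim E}{\dim(\bU/U)}. \label{eq:cost}
\end{eqnarray}

\subsection{Example: Cost $(\alpha,\beta)=(2,3/2)$}
The seed (\ref{eq:small}) has $\dim U=1$, $\dim\bU=2$, $\dim E=3$ and $p/q=1/2$. By (\ref{eq:cost}), every predicate has a binary scheme in which Alice sends $2$ bits and Bob sends $3/2$ bits per secret bit. This point lies on the boundary of (\ref{eq:region}).

\subsection{Consequences}
\begin{enumerate}
\item The least value of $\max\{\alpha,\beta\}$ in $\mathcal{C}_{\rm lin}$ is the real root $1.754\ldots$ of $\alpha(\alpha-1)^2=1$. The least value of $\alpha+\beta$ is $3.484\ldots$, attained at $\alpha=1.883\ldots$.
\item Suppose that both parties know the secret, as in \cite{AA,LiSun}. Splitting it in two and exchanging the roles for the second half gives a cost of $1.742\ldots$ per party. Conversely, a linear scheme of cost $(\alpha,\alpha)$ in this model gives one of cost $(\alpha+1,\alpha)$ in ours: the parties disclose a common random key, and Alice also sends the sum of the key and the secret. Theorem \ref{thm:cds} then forces $\alpha(\alpha^2-1)\geq1$, i.e., $\alpha\geq1.324\ldots$, in the worst case. We do not determine the exact value for this model.
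\item In our model, non-linear schemes still need $\alpha+\beta\geq3$. Take $\cX=\{1,2\}$, $\cY=\{0,1,2\}$, and $f(x,y)=1$ if and only if $y\geq x$. Since $f(1,0)=0$, $A_1$ is independent of $W$. So $I(B_y;A_1,W)\geq I(B_y;W|A_1)=L$ for $y=1,2$. Since $(B_1,B_2)$ is independent of $W$, we have $I(B_1,B_2;A_1,W)\leq\alpha L$. Therefore
\begin{eqnarray*}
I(B_1;B_2)\geq I(B_1;A_1,W)+I(B_2;A_1,W)-I(B_1,B_2;A_1,W)\geq(2-\alpha)L.
\end{eqnarray*}
Finally, $f(2,1)=0$ and $f(2,2)=1$ give $L=H(W|A_2,B_1)\leq H(B_2|B_1)\leq(\beta+\alpha-2)L$.
\end{enumerate}

\section{Conclusion}
For long secrets, changing a threshold access structure arbitrarily on its critical layer costs at most a factor of $3$ in storage, whatever the number of servers and the threshold. This settles the order of growth in the question of Applebaum and Arkis. The construction rests on subspaces with prescribed overlaps, which also give the exact worst-case cost of linear two-party CDS with the secret at one party. Three questions remain: the exact value of $\rho(N,T)$ in $[3/2,3]$, whether much shorter secrets allow a constant ratio, and whether non-linear CDS schemes can leave the region (\ref{eq:region}).

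\section{Appendix}
In this appendix we parametrize the boundary of (\ref{eq:region}) as
\begin{eqnarray}
(\alpha,\beta)&=&\left(\frac{1}{\nu},~1+\frac{\nu^2}{1-\nu}\right),\qquad0<\nu<1. \label{eq:curve}
\end{eqnarray}

\subsection{Achievability Proof for Theorem \ref{thm:cds}}\label{sec:ach}
Since $\mathcal{C}_{\rm lin}$ is closed and costs may always be increased, it suffices to achieve (\ref{eq:curve}) for rational $\nu=p/q$. Let $|\F|\geq q$. For $k<q$, let $G_k$ be a $k\times q$ Vandermonde matrix on $q$ distinct points, so that any $k$ of its columns are independent. Let $S=\F^{p(q-p)}$, and define two maps.

First, let $\bU=\bigoplus_{j\in\Z_q}\bU^{(j)}$, where each summand is $\F^{q-p}$, and let
\begin{eqnarray}
\phi=G_p\otimes I_{q-p}:~\bU\rightarrow S,&&U=\ker\phi.
\end{eqnarray}
The restriction of $\phi$ to the sum of any $p$ summands is a bijection onto $S$. In particular, $\dim U=(q-p)^2$.

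Second, let $Q=\bigoplus_{j\in\Z_q}Q_j$, where each summand is $\F^p$, and let
\begin{eqnarray}
\psi=G_{q-p}^{\top}\otimes I_p:~S\rightarrow Q.
\end{eqnarray}
Any $q-p$ blocks of $\psi(v)$ determine $v$. So $\psi$ is injective, and $\psi(S)$ meets the sum of any $p$ of the $Q_j$ only in $0$.

Set $E=U\oplus Q$. Choose a linear map $\pi:\bU\rightarrow U$ that is the identity on $U$, and embed $\bU$ in $E$ by $u\mapsto(\pi(u),\psi(\phi(u)))$. This map is injective and is the identity on $U$. It identifies $\bU$ with $U\oplus\psi(S)$. The two decompositions of $E$ are as follows.
\begin{enumerate}
\item Let $E^0_0=U\oplus Q_0$, and $E^0_j=Q_j$ for $j\neq0$. If $|\cJ|=p$, then the $Q$ component of a vector in $\bU\cap E^0_\cJ$ lies in $\psi(S)\cap\bigoplus_{j\in\cJ}Q_j=0$. So $\bU\cap E^0_\cJ\subset U$.
\item Let $E^1_0$ be the sum of $\bU^{(0)}$ and a complement of $\bU$ in $E$, and let $E^1_j=\bU^{(j)}$ for $j\neq0$. If $|\cJ|=p$, then $\bU\cap E^1_\cJ$ contains $\bigoplus_{j\in\cJ}\bU^{(j)}$, which $\phi$ maps onto $S$. So $(\bU\cap E^1_\cJ)+U=\bU$.
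\end{enumerate}
Thus we have a $(p,q)$ seed with
\begin{eqnarray*}
\dim\bU=q(q-p),\qquad\dim(\bU/U)=p(q-p),\qquad\dim E=(q-p)^2+pq.
\end{eqnarray*}
By (\ref{eq:cost}), the scheme of Section \ref{sec:scheme} has
\begin{eqnarray}
\alpha=\frac{q}{p}=\frac{1}{\nu},&&\beta=\frac{(q-p)^2+pq}{q(q-p)}=1+\frac{\nu^2}{1-\nu}.
\end{eqnarray}
\hfill\QED

\subsection{Converse Proof for Theorem \ref{thm:cds}}\label{sec:conv}
On $\alpha>1$, the function $1+1/(\alpha(\alpha-1))$ is positive, convex and strictly decreasing, and it tends to infinity as $\alpha\rightarrow1$. Hence the right side of (\ref{eq:region}) is the intersection of its tangent half-planes. Each of them has the form $\mu_A\alpha+\mu_B\beta\geq1$, where $\mu_A,\mu_B>0$ and, by (\ref{eq:curve}),
\begin{eqnarray}
\frac{\mu_A}{\nu}+\mu_B\left(1+\frac{\nu^2}{1-\nu}\right)&\geq&1,\qquad\forall\nu\in(0,1). \label{eq:tangent}
\end{eqnarray}
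Fix such a pair $(\mu_A,\mu_B)$ and positive integers $J$ and $K$. Let $\cX=\cY=[1:2^K]$, with $f(x,y)=1$ if and only if $y\geq x$. Suppose that $f$ has a linear scheme of cost $(\alpha,\beta)$. We will prove
\begin{eqnarray}
\mu_A\alpha+\mu_B\beta~\geq~1-\left(1+\mu_B+\frac{2}{\mu_A}\right)\eta,&&\eta=\frac{\alpha}{J}+\frac{2(J+1)\beta}{K}. \label{eq:goal}
\end{eqnarray}
Letting $K\rightarrow\infty$ and then $J\rightarrow\infty$ gives the converse.

Let $R$ be the space of linear forms in $\mathcal{F}$, and $S$ the space of linear forms in $W$. Let $V_y\subset R$ be the span of the forms that make up $B_y$. We write $|Z|=(\dim Z)/L$ for the normalized dimension of a vector space $Z$. Thus $|S|=1$ and $|V_y|\leq\beta$.

\subsubsection{Two Sets of Inputs with a Common Chain of Subspaces}
For a nonempty $Y\subset\cY$ and a subspace $Z\subset R$, define the average overlap
\begin{eqnarray}
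\omega_Y(Z)&=&\mathop{\rm avg}_{y\in Y}|Z\cap V_y|.
\end{eqnarray}
The space $(Z+Z')\cap V_y$ contains $(Z\cap V_y)+(Z'\cap V_y)$. Therefore
\begin{eqnarray}
\omega_Y(Z)-\omega_Y(Z\cap Z')&\leq&\omega_Y(Z+Z')-\omega_Y(Z'). \label{eq:super}
\end{eqnarray}
For $j\in[0:J]$, let
\begin{eqnarray}
\Phi_{Y,j}(Z)=\omega_Y(Z)-\frac{j}{J}|Z|,&&\Psi(Y)=\sum_{j=0}^J\max_{Z\subset R}\Phi_{Y,j}(Z).
\end{eqnarray}
Each maximum lies in $[0,\beta]$, so $0\leq\Psi(Y)\leq(J+1)\beta$.

Bisect the interval $\cY$ repeatedly, to depth $K$. The average of $\Psi$ over the intervals of a given depth lies in $[0,(J+1)\beta]$. So for some depth below $K$, it increases by at most $(J+1)\beta/K$ in passing to the next depth. Hence there is an interval $Y$, with lower half $Y_0$ and upper half $Y_1$, such that
\begin{eqnarray}
\Psi(Y_0)+\Psi(Y_1)-2\Psi(Y)&\leq&2(J+1)\beta/K. \label{eq:stable}
\end{eqnarray}
Write $\omega_i=\omega_{Y_i}$ for $i=0,1$.

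Let $Z_j$ maximize $\Phi_{Y,j}$. We may take $Z_0=R$ and $Z_J=0$. These spaces form a chain,
\begin{eqnarray}
R=Z_0\supset Z_1\supset\cdots\supset Z_J=0.
\end{eqnarray}
To see this, let $\delta=|Z_j|-|Z_j\cap Z_{j-1}|=|Z_j+Z_{j-1}|-|Z_{j-1}|$. The maximality of $Z_j$, then (\ref{eq:super}), and then the maximality of $Z_{j-1}$ give
\begin{eqnarray*}
\frac{j}{J}\,\delta~\leq~\omega_Y(Z_j)-\omega_Y(Z_j\cap Z_{j-1})~\leq~\omega_Y(Z_j+Z_{j-1})-\omega_Y(Z_{j-1})~\leq~\frac{j-1}{J}\,\delta.
\end{eqnarray*}
So $\delta=0$, i.e., $Z_j\subset Z_{j-1}$.

The chain is nearly optimal for each half of $Y$ separately. Define
\begin{eqnarray}
\epsilon_{i,j}&=&\max_Z\Phi_{Y_i,j}(Z)-\Phi_{Y_i,j}(Z_j)~\geq~0.
\end{eqnarray}
Since $\Phi_{Y_0,j}+\Phi_{Y_1,j}=2\Phi_{Y,j}$, the sum of all the $\epsilon_{i,j}$ is the left side of (\ref{eq:stable}). For $j\in[1:J]$ and a subspace $Z\subset R$, put
\begin{eqnarray}
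\nu_j=\frac{j-1}{J},\qquad\Delta_j(Z)=|Z\cap Z_{j-1}|-|Z\cap Z_j|,\qquad r_j=\Delta_j(R).
\end{eqnarray}

\begin{lemma}\label{lem:layers}
Let $i\in\{0,1\}$ and $0\leq k\leq l\leq J$. For every subspace $Z\subset R$ with $|Z|\leq\alpha$,
\begin{eqnarray}
\omega_i(Z\cap Z_k)-\omega_i(Z\cap Z_l)&\leq&\sum_{k<j\leq l}\nu_j\Delta_j(Z)+\eta. \label{eq:up}
\end{eqnarray}
Moreover,
\begin{eqnarray}
\omega_i(Z_k)&\geq&\sum_{j>k}\nu_jr_j-\eta. \label{eq:down}
\end{eqnarray}
\end{lemma}

{\it Proof:} Apply (\ref{eq:super}) to $Z\cap Z_{j-1}$ and $Z_j$. Their intersection is $Z\cap Z_j$, and their sum has normalized dimension $|Z_j|+\Delta_j(Z)$. By the definition of $\epsilon_{i,j}$,
\begin{eqnarray*}
\omega_i(Z\cap Z_{j-1})-\omega_i(Z\cap Z_j)~\leq~\omega_i\big((Z\cap Z_{j-1})+Z_j\big)-\omega_i(Z_j)~\leq~\left(\nu_j+\frac{1}{J}\right)\Delta_j(Z)+\epsilon_{i,j}.
\end{eqnarray*}
Summing over $k<j\leq l$, and using $\sum_j\Delta_j(Z)\leq\alpha$ and (\ref{eq:stable}), gives (\ref{eq:up}).

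Next, $\Phi_{Y_i,j-1}(Z_j)\leq\Phi_{Y_i,j-1}(Z_{j-1})+\epsilon_{i,j-1}$, which rearranges to
\begin{eqnarray*}
\omega_i(Z_{j-1})-\omega_i(Z_j)&\geq&\nu_jr_j-\epsilon_{i,j-1}.
\end{eqnarray*}
Summing over $j>k$ and using (\ref{eq:stable}) gives (\ref{eq:down}).\hfill\QED

\subsubsection{Constraints from Correctness and Secrecy}
Let $x$ be the least element of $Y_1$. Then $f(x,y)=0$ on $Y_0$ and $f(x,y)=1$ on $Y_1$. Let $\Gamma\subset R\oplus S$ be the span of the forms that make up $A_x$. The forms in $W$ that the receiver can compute are those in $(\Gamma+V_y)\cap S$. This space is $S$ for $y\in Y_1$ and $0$ for $y\in Y_0$. In particular $\Gamma\cap S=0$, so
\begin{eqnarray}
\Gamma&=&\{u+\phi(u):u\in\bU\}
\end{eqnarray}
for a subspace $\bU\subset R$ with $|\bU|\leq\alpha$ and a linear map $\phi:\bU\rightarrow S$. Let $U=\ker\phi$. Since $(\Gamma+V_y)\cap S=\phi(\bU\cap V_y)$, we have
\begin{eqnarray}
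\phi(\bU\cap V_y)=S\quad\forall y\in Y_1,&&\bU\cap V_y=U\cap V_y\quad\forall y\in Y_0. \label{eq:types}
\end{eqnarray}
Split each $r_j$ into three parts,
\begin{eqnarray}
u_j=\Delta_j(U),\qquad d_j=\Delta_j(\bU)-\Delta_j(U),\qquad w_j=r_j-\Delta_j(\bU).
\end{eqnarray}
All three are nonnegative, because $\Delta_j(Z)$ is the normalized dimension of the image of $Z\cap Z_{j-1}$ in $Z_{j-1}/Z_j$, which is monotone in $Z$.

{\it Cost:} From $|\bU|\leq\alpha$, and from $\omega_0(R)\leq\beta$ together with (\ref{eq:down}),
\begin{eqnarray}
\sum_j(u_j+d_j)\leq\alpha,&&\sum_j\nu_j(u_j+d_j+w_j)\leq\beta+\eta. \label{eq:budget}
\end{eqnarray}

{\it Correctness:} Fix $k\in[0:J]$. For $y\in Y_1$, (\ref{eq:types}) gives
\begin{eqnarray}
1~=~|\phi(\bU\cap V_y)|~\leq~|\phi(\bU\cap Z_k)|+|\bU\cap V_y|-|\bU\cap Z_k\cap V_y|.
\end{eqnarray}
The first term on the right equals $|\bU\cap Z_k|-|U\cap Z_k|=\sum_{j>k}d_j$. Averaging over $Y_1$ and applying (\ref{eq:up}) between the indices $0$ and $k$,
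\begin{eqnarray}
1&\leq&\sum_{j>k}d_j+\sum_{j\leq k}\nu_j(u_j+d_j)+\eta. \label{eq:c1}
\end{eqnarray}

{\it Secrecy:} For $y\in Y_0$, counting dimensions inside $Z_k$ and using (\ref{eq:types}) gives
\begin{eqnarray}
|\bU\cap Z_k|+|V_y\cap Z_k|-|Z_k|~\leq~|\bU\cap Z_k\cap V_y|~=~|U\cap Z_k\cap V_y|.
\end{eqnarray}
Average over $Y_0$. Apply (\ref{eq:down}) on the left, and (\ref{eq:up}) between the indices $k$ and $J$ on the right. This yields $\sum_{j>k}(\nu_jr_j-w_j)\leq\sum_{j>k}\nu_ju_j+2\eta$, i.e.,
\begin{eqnarray}
\sum_{j>k}\big(\nu_jd_j-(1-\nu_j)w_j\big)&\leq&2\eta. \label{eq:c0}
\end{eqnarray}

\subsubsection{Combining the Constraints}
For $j\in[1:J]$, define
\begin{eqnarray}
F_j=\max\left\{0,~1-\mu_B-\frac{\mu_A}{\nu_j}\right\},&&G_j=\min\left\{\frac{\mu_B\nu_j}{1-\nu_j},~\frac{1}{\mu_A}\right\},
\end{eqnarray}
where $F_1=0$. Both sequences are nonnegative and nondecreasing, and $F_j\leq1$. They satisfy
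\begin{eqnarray}
(1-F_j)\nu_j\leq\mu_A+\mu_B\nu_j,\qquad G_j(1-\nu_j)\leq\mu_B\nu_j,\qquad F_j\leq\nu_jG_j. \label{eq:mult}
\end{eqnarray}
The first two inequalities follow from the definitions. For the third, we may assume $F_j>0$. Then (\ref{eq:tangent}) gives $F_j\leq\mu_B\nu_j^2/(1-\nu_j)$. Also $\nu_j>\mu_A$, so $F_j\leq1<\nu_j/\mu_A$.

Set $F_0=G_0=0$ and $F_{J+1}=1$. Average (\ref{eq:c1}) over $k\in[0:J]$ with the weights $F_{k+1}-F_k$, which are nonnegative and sum to $1$. This gives
\begin{eqnarray}
1&\leq&\sum_jF_jd_j+\sum_j(1-F_j)\nu_j(u_j+d_j)+\eta. \label{eq:avg1}
\end{eqnarray}
Add (\ref{eq:c0}) over $k\in[0:J-1]$ with the weights $G_{k+1}-G_k$, which are nonnegative and sum to at most $1/\mu_A$. Together with (\ref{eq:mult}), this gives
\begin{eqnarray}
\sum_jF_jd_j~\leq~\sum_jG_j\nu_jd_j~\leq~\sum_jG_j(1-\nu_j)w_j+\frac{2\eta}{\mu_A}~\leq~\mu_B\sum_j\nu_jw_j+\frac{2\eta}{\mu_A}. \label{eq:avg0}
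\end{eqnarray}
Substituting (\ref{eq:avg0}) and the first inequality of (\ref{eq:mult}) into (\ref{eq:avg1}),
\begin{eqnarray}
1&\leq&\mu_A\sum_j(u_j+d_j)+\mu_B\sum_j\nu_j(u_j+d_j+w_j)+\left(1+\frac{2}{\mu_A}\right)\eta\\
&\overset{(\ref{eq:budget})}{\leq}&\mu_A\alpha+\mu_B\beta+\left(1+\mu_B+\frac{2}{\mu_A}\right)\eta.
\end{eqnarray}
This is (\ref{eq:goal}), and the converse follows.\hfill\QED

\end{document}
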